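\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rational distances from many points]{Points at rational distances from many given points in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 9$. We prove that for almost every choice of $2n-7$ integer points in a large cube in $\R^n$ there are rational points, in any prescribed part of the cube, at rational distance from all of them. The Bombieri--Lang conjecture implies that $2n-7$ cannot be replaced by $2n$. We also prove the conjecture of Bremner and Ulas that the points of $\Q^3$ at rational distance from the vertices of the unit square are dense in $\R^3$.
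\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Almering~\cite{Alm} proved that the points at rational distance from the vertices of a triangle with rational sides are dense in its plane. Berry~\cite{Be} weakened the hypothesis, and Corvaja, Turchet and Zannier~\cite{CTZ} found the exact condition, which holds for every triangle with vertices in $\Q^2$. The same authors show that four points in the plane lead to a surface of general type. For the unit square it is not known whether this surface gives a single solution (Problem D19 of Guy~\cite{Guy}). Bremner and Ulas~\cite{BU} showed that an additional dimension makes room for a fourth point. They constructed parametric solutions in $\Q^3$ for a generic tetrahedron and for the unit square, and conjectured that in the latter case the solutions are dense. These results raise a general question. For how many given points $a_1,\ldots,a_m\in\Q^n$ can one find, throughout $\R^n$, points at rational distance from all of them?

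Geometry suggests an answer. Desai~\cite{De} has computed the canonical class of the variety
\begin{equation}\label{sys}
\mathcal{V}:\quad |x-a_j|^2=d_j^2,\qquad j=1,\ldots,m.
\end{equation}
For points in general position it is $m+1-2n$ times an ample class. Solutions should therefore be plentiful for $m\leq 2n-2$ and scarce for $m\geq 2n$, with Almering's theorem on the borderline $m=2n-1$. Scarcity follows from the Bombieri--Lang conjecture, of which a proof has recently been announced~\cite{OAI}. Much less is known about existence. Special configurations can be arbitrarily large (see Qiu~\cite{Qiu}), but we know of no published existence theorem for general configurations of more than $n+1$ points. Eliminating $x$ from (\ref{sys}) leaves a quartic and $m-n-1$ diagonal quadrics in $m+1$ homogeneous variables. The classical circle method needs about four variables for each diagonal quadric~\cite{BC}, so its natural limit here is $m\approx 4n/3$.

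Our main result, Theorem \ref{main} in section \ref{sec2}, reaches the geometric threshold up to an additive constant, for almost all configurations. If $n\geq9$ and $2n-7$ integer points are chosen at random in a large cube, then with probability tending to $1$ there are rational points, in any prescribed part of the cube, at rational distance from all of them. The proof is unconditional and occupies sections \ref{sec2}--\ref{sec4}. As in the work of Br\"udern and Dietmann~\cite{BD} and of Browning, Le Boudec and Sawin~\cite{BLS} on random equations, we estimate a variance and exchange the roles of coefficients and unknowns. In those papers the exchange produces a linear problem. Here it does not: we must count the integer points at rational distance from two rational points of much larger height, and control the $m$-th moment of this count. We do so by majorizing a quadratic exponential sum by trigonometric polynomials with non-negative coefficients, which lets a divisor estimate take over.

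In section \ref{sec5} we deduce that any drawing in $\R^n$ of a bipartite graph with degrees at most $2n-7$ on one side can be approximated by drawings with rational vertices and rational edge lengths. We also show that, under the Bombieri--Lang conjecture, both this statement and the main theorem fail with $2n$ in place of $2n-7$. Section \ref{sec6}, which is independent of the rest, proves the conjecture of Bremner and Ulas on the unit square in $\R^3$.

We do not settle the six values $2n-6\leq m\leq 2n-1$. Nor does the main theorem apply to any configuration named in advance, and the planar problem D19 remains open.

\section{Points in $\Q^n$ at rational distance from $2n-7$ given points}\label{sec2}

We write $|\cdot|$ for the Euclidean norm, and $AU$ for the dilate of a set $U$ by the factor $A$.

\begin{thm}\label{main}
Let $n\geq 9$ and $m\leq 2n-7$, and let $U\subset\R^n$ be a non-empty open set. As $A\to\infty$, all but $o(A^{mn})$ of the $m$-tuples $a_1,\ldots,a_m\in\Z^n\cap[0,A]^n$ have the following property: there are at least $A^{1/3}$ points $x\in\Q^n\cap AU$ for which $|x-a_1|,\ldots,|x-a_m|$ are all rational.
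\end{thm}

It is enough to treat the case where $m=2n-7$ and $U$ is a cube with sides parallel to the axes. Fix a smooth, compactly supported function $\omega\geq0$ on $\R^n$ which equals $1$ on $[0,1]^n$. Let $\E_a$ denote the mean over $a\in\Z^n$, with probability proportional to $\omega(a/A)$. Fix $w\geq2$ and let $W$ be the product of the primes up to $w$. Implied constants may depend on $n,U,\omega,W$ and on an arbitrarily small $\eps>0$. We first let $A\to\infty$, and at the very end $w\to\infty$. Put
\begin{equation}\label{param}
P=A^{(2n-13)/12},\qquad D=AP,\qquad\mbox{so that}\qquad D^3=A^{n/2-1/4}.
\end{equation}

Let $\cX_0$ be the set of points $x=X/q\in AU$, where $q=4Wp^2$ for a prime $p\in(P,2P]$, and $X\in\Z^n$ satisfies
\begin{equation}\label{cong}
X\equiv(p,0,\ldots,0)\pmod{4W},\qquad |X|^2\equiv0\pmod{p^2},\qquad X\not\equiv0\pmod p.
\end{equation}
Since $q$ is the least common denominator of the coordinates of $x$, the point $x$ determines $p,q,X$. For a second point $x'$ we write $p',q',X'$. By (\ref{cong}) the polynomial
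\[
f_x(a)=q|a-x|^2-\frac1{4W}=q|a|^2-2X\cdot a+\frac{|X|^2-p^2}{4Wp^2}
\]
has integer coefficients. For an integer $u\geq0$,
\begin{equation}\label{dist}
f_x(a)=Wu^2+u\qquad\mbox{implies}\qquad |x-a|=\frac{2Wu+1}{4Wp}.
\end{equation}
The factor $W$ removes the influence of small primes. This is Green's $W$-trick~\cite{Gr}, in the form used for squares by Browning and Prendiville~\cite{BP}.

Choose an integer $L\asymp D$ such that $0\leq f_x(a)\leq H:=WL^2+L$ whenever $x\in\cX_0$, $a\in\Z^n$ and $\omega(a/A)\neq0$. Define $\nu:\Z\to\R$ by
\[
\nu(Wu^2+u)=2Wu+1\quad(0\leq u\leq L),\qquad \nu(j)=0\quad\mbox{for all other }j.
\]
In section \ref{sec3} we select a subset $\cX\subset\cX_0$ of {\it trial points} with $\#\cX\asymp A^nP^{2n-1}/\log A$. By (\ref{param}),
\begin{equation}\label{size}
\frac{D^m}{\#\cX}\asymp\frac{A^{n-1}\log A}{D^6}=A^{-1/2}\log A.
\end{equation}
Write $\E_x$ and $\E_{x,x'}$ for the uniform means over $\cX$ and $\cX^2$. Our counting function is
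\[
R(a_1,\ldots,a_m)=\E_x\prod_{j=1}^m\nu(f_x(a_j)).
\]

\begin{prop}\label{variance}
There are numbers $\delta_w$, tending to $0$ as $w\to\infty$, such that
\[
\limsup_{A\to\infty}\;\E_{a_1}\cdots\E_{a_m}(R-1)^2\leq\delta_w.
\]
\end{prop}

This is proved in section \ref{sec4}. The theorem follows at once.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $R\geq1/2$. Since $\nu\ll D$, it follows from (\ref{size}) that $\gg A^{1/2}/\log A$ trial points contribute to $R$. By (\ref{dist}), each of them is at rational distance from $a_1,\ldots,a_m$. The probability that $R<1/2$ is at most $4\delta_w+o(1)$. So the upper limit of the proportion of exceptional $m$-tuples in $[0,A]^n$ is at most $4\delta_w(\int\omega)^m$. This upper limit does not depend on $w$, and is therefore zero.
\end{proof}

\section{Lattices attached to the trial points}\label{sec3}

For a subgroup $\Lambda\subset\Z^n$ put $N(\Lambda,M)=\#(\Lambda\cap[-M,M]^n)$. If $\Lambda$ has rank $r$ and successive minima $\lambda_1,\ldots,\lambda_r$, then reduction theory and Minkowski's second theorem~\cite{Ca} give
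\begin{equation}\label{lattice}
N(\Lambda,M)\asymp\prod_{i=1}^r\Big(1+\frac M{\lambda_i}\Big),\qquad \lambda_1\cdots\lambda_r\asymp\det\Lambda.
\end{equation}
The lattices we need are
\[
\Lambda_x=\{h\in\Z^n:\;2h\cdot x\in\Z\},\qquad
\Lambda_{x,x'}=\{h\in\Lambda_x:\;h\cdot x=h\cdot x'\}=\Lambda_{x',x}.
\]

\begin{lem}\label{trial}
{\rm (i)} We have $\#\cX_0\asymp A^nP^{2n-1}/\log A$.

{\rm (ii)} Uniformly for $s\leq A^{1/3}$ coprime to $W$, each residue class modulo $s$ contains a proportion $(1+o(1))s^{-n}$ of the points of $\cX_0$.

{\rm (iii)} Let $h\in\Z^n\cap[-A,A]^n$ be non-zero, let $g$ be the greatest common divisor of its coordinates, and let $t\in\frac12\Z$. The proportion of $x\in\cX_0$ with $h\cdot x=t$ is $O(g^3/(AP^2|h|))$. The proportion with $h\in\Lambda_x$ is $O(g^3/P^2)$.
\end{lem}

\begin{proof}
Fix $p$. The quadric $|X|^2=0$ has $\asymp p^{n-1}$ non-zero points modulo $p$, all non-singular. So (\ref{cong}) defines $\asymp p^{2n-2}$ classes modulo $q$. As $X$ runs through one class, $x$ runs through the points of a translate of $\Z^n$ in the cube $AU$. This gives (i) and (ii). Reduction modulo $s$ makes sense because $s<P$, so that $s$ is coprime to $q$.

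If $h\cdot x=t$, then $h\cdot X\equiv0\pmod{p^2}$. We claim that $O(g^2p^{2n-4})$ of the classes satisfy this. The claim is trivial if $p\mid g$. Otherwise the congruences $|X|^2\equiv h\cdot X\equiv0$ have $O(p^{n-2})$ solutions modulo $p$. Those not proportional to $h$ have $p^{n-2}$ lifts modulo $p^2$, and the remaining ones have at most $p^{n+1}$ lifts in total. This proves the claim.

The lattice $h^\perp\cap\Z^n$ has determinant $|h|/g$ and contains $n-1$ independent vectors of length at most $|h|\ll A$. By (\ref{lattice}), each class therefore gives $O(A^{n-1}g/|h|)$ points $x\in AU$ with $h\cdot x=t$. This proves the first assertion of (iii). The second follows on summing over the $O(A|h|)$ possible values of $t$.
\end{proof}

Put $\lambda=cP^{2/n}$ with $0<c<1$. By (iii), the proportion of $x\in\cX_0$ for which $\Lambda_x$ has a non-zero vector shorter than $\lambda$ is
\[
\ll P^{-2}\sum_{g\geq1}g^3(\lambda/g)^n\ll c^n.
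\]
We fix $c$ so that this proportion is at most $1/2$, and define $\cX$ to be the set of the remaining points. For $x\in\cX$ and any subgroup $\Lambda\subset\Lambda_x$ of rank $r$ we then have
\begin{equation}\label{packing}
N(\Lambda,M)\ll(1+M/\lambda)^r.
\end{equation}
To measure how many linear relations two trial points share, we put
\[
\rho=A/\lambda,\qquad \tau(x,x')=\rho^{-n}N(\Lambda_{x,x'},A),
\]
and note that $\rho^n\asymp A^{n+2}/D^2$.

\begin{lem}\label{pairs}
{\rm (i)} For $M\leq A$ we have $\E_{x,x'}N(\Lambda_{x,x'},M)\ll1+M^{n-1}/(AP^4)$.

{\rm (ii)} We have $\E_{x,x'}(D\tau(x,x'))^m\ll A^{-1/2}\log A$.
\end{lem}

\begin{proof}
By Lemma \ref{trial}(iii), a given $h\neq0$ lies in $\Lambda_{x,x'}$ for a proportion $O(g^6/(AP^4|h|))$ of the pairs. The sum of $g^6/|h|$ over non-zero $h\in[-M,M]^n$ is $\ll M^{n-1}\sum_gg^{6-n}\ll M^{n-1}$. This proves (i).

For (ii), fix $x$. Then $N(\Lambda_{x,x'},A)^m$ counts the $m$-tuples of vectors of $\Lambda_x\cap[-A,A]^n$ which are orthogonal to $x'-x$. We choose the tuple first and $x'$ afterwards. By (\ref{packing}), the number of tuples spanning a space of dimension $r=n-s$ is
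\[
\ll\rho^{nr}\rho^{r(m-r)}=\rho^{nm-s(m-n+s)}.
\]
If $s=0$, then $x'=x$. If $s\geq1$, then $x'$ lies in a given affine space of dimension $s$, so it is determined by $p'$ and by $s$ suitable coordinates of $X'$. This leaves $\ll P(AP^2)^s\leq(AP^3)^s$ possibilities. As $m-n+1=n-6$, we obtain
\[
\sum_{x'\in\cX}\tau(x,x')^m\ll1+\sum_{s=1}^n\Big(\frac{AP^3}{\rho^{n-6}}\Big)^s.
\]
Now $AP^3=A^{(2n-9)/4}$ and $\rho\asymp A^{(4n+13)/(6n)}$. Hence $AP^3\ll\rho^{n-6}$ provided that $2n^2+5n\geq156$, which is true for $n\geq9$. So the sum over $x'$ is bounded, and (ii) follows from (\ref{size}).
\end{proof}

\section{Integer points at rational distance from two trial points}\label{sec4}

Put
\[
\mu(x)=\E_a\,\nu(f_x(a)),\qquad \mu(x,x')=\E_a\,\nu(f_x(a))\nu(f_{x'}(a)).
\]
Since $a_1,\ldots,a_m$ are independent, the first two moments of $R$ are
\begin{equation}\label{moments}
\E R=\E_x\,\mu(x)^m,\qquad \E R^2=\E_{x,x'}\,\mu(x,x')^m.
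\end{equation}
We shall find an upper bound for $\mu(x,x')$ valid for every pair, and an approximation valid for most pairs. We write $e(t)=e^{2\pi it}$ and $\widehat\psi(\beta)=\sum_j\psi(j)e(\beta j)$, and $\|t\|$ for the distance from $t$ to $\Z$.

Let
\[
T(\alpha,\gamma)=\E_a\,e(\alpha|a|^2+\gamma\cdot a)\qquad(\alpha\in\R,\ \gamma\in\R^n).
\]
For real $M>0$ consider the kernel
\[
F_M(t)=\frac1M\sum_{|h|<M}\Big(1-\frac{|h|}M\Big)^2e(ht)=\sum_{v\in\Z}\varphi\big(2\pi M(t-v)\big),\qquad
\varphi(y)=\frac{4(y-\sin y)}{y^3},
\]
where the second equality is Poisson summation. Since $\varphi(y)\asymp(1+y^2)^{-1}$, we have $F_M(t)\gg(1+M\|t\|)^{-2}$. From now on $K$ runs through the powers of $2$ in $[1,4A]$, and $M=A/K$.

\begin{lem}\label{weyl}
We have $|T(\alpha,\gamma)|\ll\sum_K\Psi_K(\alpha,\gamma)$, where
\[
\Psi_K(\alpha,\gamma)=K^{-n/2}\sum_{1\leq k\leq K}F_{AM}(k\alpha)\prod_{i=1}^nF_M(k\gamma_i).
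\]
\end{lem}

\begin{proof}
By Dirichlet's theorem $\alpha=b/k+z$, with $(b,k)=1$, $k\leq A$ and $|z|\leq1/(kA)$. Choose $K$ with $K/2<k(1+A^2|z|)\leq K$. We split $a$ into classes modulo $k$ and apply Poisson summation. A quadratic Gauss sum modulo $k$ in one variable has modulus at most $\sqrt{2k}$, so
\[
|T(\alpha,\gamma)|\ll k^{-n/2}\sum_{v\in\Z^n}\big|I\big(A^2z,A(\gamma-v/k)\big)\big|,
\]
where $I(s,\xi)=\int\omega(y)e(s|y|^2+\xi\cdot y)\,dy$. For every fixed $J$,
\[
I(s,\xi)\ll(1+|s|)^{-n/2}\Big(1+\frac{|\xi|}{1+|s|}\Big)^{-J}.
\]
Indeed, Fourier inversion for $\omega$ and the Gaussian integral give $I\ll(1+|s|)^{-n/2}$ for all $\xi$. If $|\xi|$ exceeds a large multiple of $1+|s|$, integration by parts saves any power of $|\xi|$. Taking $J=3n+1$ and using $M\geq1/4$, we find
\[
|T(\alpha,\gamma)|\ll K^{-n/2}\sum_{v\in\Z^n}(1+M|k\gamma-v|)^{-J}\ll K^{-n/2}\prod_{i=1}^n(1+M\|k\gamma_i\|)^{-2}.
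\]
Finally $\|k\alpha\|\leq K/A^2=1/(AM)$, so $F_{AM}(k\alpha)\gg1$.
\end{proof}

Given $x,x'\in\cX$, put
\[
\Phi_K(\beta,\beta')=\Psi_K(\beta q+\beta'q',\,-2\beta X-2\beta'X').
\]
By the lemma, $|\E_a\,e(-\beta f_x(a)-\beta'f_{x'}(a))|\ll\sum_K\Phi_K(\beta,\beta')$. Put also
\[
Y_K=\frac{N(\Lambda_{x,x'},M)}{A^{n/2}M^{n/2+2}},\qquad Z_K=\frac{(1+M/\lambda)^n}{A^{n/2}M^{n/2+2}},
\]
so that $Y_K\ll Z_K$ by (\ref{packing}). All integrals below are over $[0,1]$ or $[0,1]^2$.

\begin{lem}\label{integrals}
We have $\iint\Phi_K\leq Y_K$ and $\int\Phi_K(\beta,0)\,d\beta\ll Z_K$. If $\psi:\Z\to\R$ has finite support and $r(j)=\sum_i\psi(i)\psi(i+j)$, then
\begin{equation}\label{key}
\iint|\widehat\psi(\beta)\widehat\psi(\beta')|\,\Phi_K(\beta,\beta')\,d\beta\,d\beta'\ll r(0)Y_K+Z_K\max_{j\neq0}|r(j)|.
\end{equation}
Moreover,
\begin{equation}\label{YZ}
D^2Z_K\ll D^{-1}+K^{2-n/2},\qquad D^3Y_K\ll A^{-1/4}+D\tau(x,x'),
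\end{equation}
and $\E_{x,x'}Y_K\ll D^{-4}$ when $K\leq A^{2/3}$.
\end{lem}

\begin{proof}
Expanding the kernels gives
\[
\Phi_K=K^{-n/2}\sum_{k\leq K}\sum_{h_0,h}c(h_0,h)\,e\big(kq(h_0-2h\cdot x)\beta+kq'(h_0-2h\cdot x')\beta'\big),
\]
where $h_0\in\Z$, $h\in\Z^n\cap[-M,M]^n$ and $0\leq c(h_0,h)\leq A^{-1}M^{-n-1}$. Thus each pair $(h_0,h)$ has total weight at most $A^{-n/2}M^{-n/2-2}$. The frequency of $\beta'$ vanishes exactly when $h\in\Lambda_{x'}$ and $h_0=2h\cdot x'$, and likewise for $\beta$. Both frequencies vanish only when $h\in\Lambda_{x,x'}$. With (\ref{packing}) this gives the first two estimates. The Fourier coefficients of $|\widehat\psi|^2$ are the numbers $r(j)$, so it also bounds $\iint|\widehat\psi(\beta)|^2\Phi_K$ by the right side of (\ref{key}). By symmetry the same holds for $|\widehat\psi(\beta')|^2$, and Cauchy's inequality gives (\ref{key}).

Since $M\geq1/4$ and $\lambda^n\asymp P^2$, we have
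\[
D^2Z_K\ll D^2A^{-n/2}+D^2A^{-n/2}M^{n/2-2}P^{-2}\ll D^{-1}+K^{2-n/2}.
\]
By (\ref{lattice}), the function $M^{-n/2-2}N(\Lambda_{x,x'},M)$ is comparable to a sum of powers of $M$ with positive coefficients. Each power is monotonic, so on $[1/4,A]$ the function is bounded, up to a constant, by the sum of its values at the endpoints. Hence
\[
Y_K\ll A^{-n/2}+A^{-n-2}N(\Lambda_{x,x'},A)\ll A^{-n/2}+D^{-2}\tau(x,x'),
\]
which completes the proof of (\ref{YZ}). Finally, Lemma \ref{pairs}(i) gives
\[
\E_{x,x'}Y_K\ll K^{n/2+2}A^{-n-2}+K^{3-n/2}D^{-4}.
\]
This is $O(D^{-4})$ for $K\leq A^{2/3}$, because $D^4=A^{(2n-1)/3}$.
\end{proof}

Next we introduce the major arc approximation to $\nu$. Let $Q=A^{1/(6n)}$. For $\theta\in\Q/\Z$ with denominator $k$, put
\[
\Gamma(\theta)=\frac1k\sum_{u\bmod k}e\big(\theta(Wu^2+u)\big).
\]
If a prime $\ell$ divides both $k$ and $W$, the substitution $u\mapsto u+k/\ell$ shows that $\Gamma(\theta)=0$. Otherwise $k$ is odd and $|\Gamma(\theta)|=k^{-1/2}$. Let $\Theta$ be the set of $\theta$ whose denominator is at most $Q$ and coprime to $W$. Define
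\[
\nu^\sharp(j)=\sum_{\theta\in\Theta}\Gamma(\theta)e(-\theta j)\qquad(0\leq j\leq H),
\]
and $\nu^\sharp(j)=0$ for other $j$. This function is real, and $|\nu^\sharp|\leq Q^2$.

\begin{lem}\label{model}
Uniformly in $\beta$ we have $\widehat\nu(\beta)-\widehat{\nu^\sharp}(\beta)\ll D^2Q^{-1/3}$.
\end{lem}

\begin{proof}
Let $v(z)=\sum_{0\leq j\leq H}e(zj)$. Then $v(z)\ll\|z\|^{-1}$ and
\[
\widehat{\nu^\sharp}(\beta)=\sum_{\theta\in\Theta}\Gamma(\theta)v(\beta-\theta).
\]
Suppose first that $\beta=\theta+z$, where $\theta$ has denominator $k\leq Q$ and $|z|\leq Q^3/D^2$. The function $(2Wu+1)e(z(Wu^2+u))$ has total variation $O(DQ^3)$ on $[0,L]$, and its integral is $v(z)+O(Q^3)$. Splitting $u$ into classes modulo $k$ gives $\widehat\nu(\beta)=\Gamma(\theta)v(z)+O(DQ^4)$. The other elements of $\Theta$ are at distance $\gg Q^{-2}$ from $\beta$, so $\widehat{\nu^\sharp}(\beta)=\Gamma(\theta)v(z)+O(Q^4)$. This is enough.

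For all other $\beta$ we have $\widehat{\nu^\sharp}(\beta)\ll D^2/Q$. Dirichlet's theorem gives a reduced fraction $b/k$ with $k\leq D^2/Q^3$ and $|\beta-b/k|\leq Q^3/(kD^2)\leq k^{-2}$, and necessarily $k>Q$. By Weyl differencing and \cite[Lemma 2.2]{Va}, for $L'\leq L$,
\[
\Big|\sum_{0\leq u\leq L'}e\big(\beta(Wu^2+u)\big)\Big|^2\ll\sum_{0\leq h\leq2WL}\min(L,\|h\beta\|^{-1})\ll D^{2+\eps}\Big(\frac1k+\frac1D+\frac k{D^2}\Big).
\]
Partial summation now gives $\widehat\nu(\beta)\ll D^{2+\eps}Q^{-1/2}$.
\end{proof}

Define $\mu^\sharp(x)$ and $\mu^\sharp(x,x')$ by replacing $\nu$ with $\nu^\sharp$ in the definitions of $\mu(x)$ and $\mu(x,x')$.

\begin{prop}\label{compare}
Uniformly for $x,x'\in\cX$ we have
\[
\mu(x)=\mu^\sharp(x)+o(1),\qquad \mu(x,x')\ll A^\eps\big(1+D\tau(x,x')\big).
\]
Furthermore, $\E_{x,x'}|\mu(x,x')-\mu^\sharp(x,x')|\ll Q^{-1/4}$.
\end{prop}

\begin{proof}
Fourier inversion and the last three lemmas give
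\[
\mu(x)-\mu^\sharp(x)\ll D^2Q^{-1/3}\sum_KZ_K\ll Q^{-1/3}.
\]
Next,
\[
\mu(x,x')=\iint\widehat\nu(\beta)\widehat\nu(\beta')\,\E_a\,e\big(-\beta f_x(a)-\beta'f_{x'}(a)\big)\,d\beta\,d\beta'.
\]
We apply (\ref{key}) with $\psi=\nu$, for which $r(0)\ll D^3$. As in Hua's lemma, for $0<|j|\leq H$ the equation $(u-u')(Wu+Wu'+1)=j$ has $O(D^\eps)$ solutions. Hence $r(j)\ll D^{2+\eps}$ for $j\neq0$, and
\[
\mu(x,x')\ll\sum_K\big(D^3Y_K+D^{2+\eps}Z_K\big).
\]
There are $O(\log A)$ values of $K$, so the second assertion follows from (\ref{YZ}).

In the same way $\mu(x,x')-\mu^\sharp(x,x')\ll\sum_KJ_K$, where
\[
J_K=\iint\big|\widehat\nu(\beta)\widehat\nu(\beta')-\widehat{\nu^\sharp}(\beta)\widehat{\nu^\sharp}(\beta')\big|\,\Phi_K(\beta,\beta')\,d\beta\,d\beta'.
\]
If $K\leq Q^2$, we use Lemma \ref{model} and the trivial bound $\widehat\nu\ll D^2$. They give $J_K\ll D^4Q^{-1/3}Y_K$, so $\E_{x,x'}J_K\ll Q^{-1/3}$. If $K>Q^2$, we apply (\ref{key}) to $\nu$ and to $\nu^\sharp$ separately. For $\nu^\sharp$ we have $r(j)\ll D^2Q^4$ for all $j$. Since $n\geq9$, we obtain
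\[
J_K\ll D^3Y_K+D^2Q^4Z_K\ll A^{-1/4}+D\tau(x,x')+Q^4(D^{-1}+Q^{-5}).
\]
By Lemma \ref{pairs}(ii) and H\"older's inequality, the mean of $D\tau(x,x')$ is $O(A^{-1/(4n)})$. Thus $\E_{x,x'}J_K\ll Q^{-1}$ in this range. Summing over $K$ finishes the proof.
\end{proof}

It remains to estimate the main terms. Let $\Delta(x,x')\geq1$ be the number of positive integers $t\leq Q$, coprime to $W$, for which $x\equiv x'\pmod t$. Writing $d(s)$ for the number of divisors of $s$, put
\[
\zeta_w=\sum_{(k,W)=1}k^{2-n/2},\qquad \xi_w=1+3\sum_{s>1,\ (s,W)=1}d(s)^ms^{-n}.
\]
Both series converge, $\zeta_w<2$, and $\zeta_w,\xi_w\to1$ as $w\to\infty$.

\begin{lem}\label{series}
Uniformly for $x,x'\in\cX$,
\[
\mu^\sharp(x)\geq2-\zeta_w-o(1),\qquad |\mu^\sharp(x,x')|\leq\zeta_w\Delta(x,x')+o(1).
\]
For large $A$ we have $\E_{x,x'}\Delta(x,x')^m\leq\xi_w$.
\end{lem}

\begin{proof}
Since $f_x(a)$ and $f_{x'}(a)$ lie in $[0,H]$,
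\[
\mu^\sharp(x,x')=\sum_{\theta,\theta'\in\Theta}\Gamma(\theta)\Gamma(\theta')\,\E_a\,e\big(-\theta f_x(a)-\theta'f_{x'}(a)\big).
\]
Each exponential has period at most $Q^2$ in $a$. With a total error $O(Q^6/A)=o(1)$ we may replace $\E_a$ by the mean over a complete period. Let $k$ be the denominator of $\alpha=\theta q+\theta'q'$. It is coprime to $W$, and in particular odd. Translating $a$ by vectors of $k\Z^n$ shows that the complete mean vanishes unless
\[
2k(\theta X+\theta'X')=0\quad\mbox{in }(\Q/\Z)^n.
\]
In that case it is a normalized Gauss sum, of modulus $k^{-n/2}$.

Consider a non-vanishing term, and let $t$ be the denominator of $k\theta$. The numbers $q,q'$ are coprime to the denominators of $\theta,\theta'$, and $k\theta'q'=-k\theta q$. So $t$ is also the denominator of $k\theta'$. It follows that $t\leq Q$, that $(t,W)=1$, and that $|\Gamma(\theta)\Gamma(\theta')|\leq1/t$. Multiplying the last display by $q'$ gives $2k\theta(q'X-qX')=0$, that is, $x\equiv x'\pmod t$. For given $k$ and $t$ there are at most $kt$ choices for $\theta$ and at most $k$ for $\alpha$, and these determine $\theta'$. Their total contribution is at most $k^{2-n/2}$. This proves the estimate for $\mu^\sharp(x,x')$.

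In the corresponding expression for $\mu^\sharp(x)$, the term $\theta=0$ equals $1$. The terms with denominator $k>1$ contribute at most $k^{1-n/2}$ in absolute value. This proves the first estimate.

Finally, $\Delta(x,x')^m$ counts tuples $(t_1,\ldots,t_m)$ such that $x\equiv x'$ modulo their least common multiple $s$. Here $s\leq Q^m\leq A^{1/3}$, and each $s$ arises from at most $d(s)^m$ tuples. Since $\#\cX\geq\frac12\#\cX_0$, Lemma \ref{trial}(ii) shows that the congruence holds for a proportion at most $3s^{-n}$ of the pairs. The tuple with $s=1$ contributes $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{variance}]
By (\ref{moments}), Proposition \ref{compare} and Lemma \ref{series}, we have $\E R\geq(2-\zeta_w)^m-o(1)$.

Call a pair $(x,x')$ good if $|\mu(x,x')-\mu^\sharp(x,x')|\leq Q^{-1/8}$. For good pairs $0\leq\mu(x,x')\leq(\zeta_w+o(1))\Delta(x,x')$, so they contribute at most $\zeta_w^m\xi_w+o(1)$ to $\E R^2$. By Proposition \ref{compare}, the other pairs form a proportion $O(Q^{-1/8})$ of $\cX^2$. By the upper bound in that proposition and Lemma \ref{pairs}(ii), they contribute
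\[
\ll A^{m\eps}\big(Q^{-1/8}+A^{-1/2}\log A\big),
\]
which is $o(1)$ when $\eps$ is small. So the proposition holds with
\[
\delta_w=\zeta_w^m\xi_w-2(2-\zeta_w)^m+1.\qedhere
\]
\end{proof}

\begin{rem}
The constant $7$ comes from two opposing conditions on $D$. The expected number of solutions is about $D^{2n-1-m}/A^{n-1}$, and this must be large. The terms with $K\asymp A$ contribute $D^3A^{-n/2}$ to our estimate for $\mu(x,x')$, and this must be small. For $n\geq9$ the two conditions are compatible exactly when $2n-1-m\geq6$.
\end{rem}

\section{Bipartite graphs with rational edges, and the case of $2n$ points}\label{sec5}

A {\it drawing} of a finite graph in $\R^n$ is a map from its vertex set to $\R^n$. We call it {\it rational} if all vertices go to $\Q^n$ and all edges have rational length. Theorem \ref{main} yields a density statement with no exceptional set.

\begin{cor}\label{bipartite}
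Let $n\geq9$. Consider a finite bipartite graph with parts $I,J$, in which every vertex of $J$ has degree at most $2n-7$. Then its rational drawings are dense in the space of all its drawings in $\R^n$.
\end{cor}

\begin{proof}
Let a non-empty bounded open set $U_v$ be given for each vertex $v$. After a rational dilation and translation we may suppose that all these sets lie in $[0,1]^n$. Choose points $a_i\in\Z^n\cap[0,A]^n$, for $i\in I$, uniformly and independently. With probability bounded away from zero as $A\to\infty$, we have $a_i\in AU_i$ for all $i$. By Theorem \ref{main}, with probability $1-o(1)$ there is for each $j\in J$ a rational point of $AU_j$ at rational distance from all $a_i$ with $i$ adjacent to $j$. For large $A$ both events occur together, and we divide by $A$.
\end{proof}

The Bombieri--Lang conjecture asserts that, over a number field, the rational points of a positive-dimensional variety of general type are not Zariski dense. Since the proof announced in \cite{OAI} is very recent, we keep the conjecture as a hypothesis.

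\begin{prop}\label{sharp}
Assume the Bombieri--Lang conjecture, and let $n\geq2$ and $m\geq2n$. Then for some $t$ the rational drawings of the complete bipartite graph $K_{m,t}$ in $\R^n$ are not Zariski dense. Consequently the conclusion of Theorem \ref{main} fails for some $U$, even if only one point $x$ is required.
\end{prop}

\begin{proof}
By \cite[Theorem 1.4]{De}, the variety (\ref{sys}) is geometrically integral and of general type when $(a_1,\ldots,a_m)$ lies in a certain non-empty Zariski open set $B\subset\mathbb{A}^{mn}$. These varieties form a flat family over $B$. Let $\mathcal{V}_t$ be its $t$-th fibred power, which is geometrically irreducible and finite over $B\times\mathbb{A}^{nt}$.

Abramovich~\cite{Ab} proved that for any smooth projective family of positive-dimensional varieties of general type, some fibred power admits a dominant rational map to a positive-dimensional variety of general type. After resolving a compactification of the generic fibre and shrinking $B$, we may apply this to our family. The map is defined over a number field, so $\mathcal{V}_t(\Q)$ is not Zariski dense for some $t$. The same is true of its image in $B\times\mathbb{A}^{nt}$, which contains every rational drawing of $K_{m,t}$ lying over $B$. The last assertion follows from the proof of Corollary \ref{bipartite}.
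\end{proof}

Thus, granted the conjecture, the largest $m$ for which every $K_{m,t}$ has dense rational drawings in $\R^n$ lies between $2n-7$ and $2n-1$ when $n\geq9$. In the plane the upper value is attained, by \cite{CTZ}.

\begin{ques}
Let $n\geq3$. Do almost all $(2n-1)$-tuples of integer points in $\R^n$ admit a point at rational distance from each of their members?
\end{ques}

\section{Density in $\R^3$ for the unit square}\label{sec6}

The notation of the previous sections is no longer in force. We prove the conjecture stated at the end of section 4 of \cite{BU}.

\begin{thm}\label{square}
The set $\cF$ of points of $\Q^3$ at rational distance from each of $(0,0,0)$, $(1,0,0)$, $(0,1,0)$, $(1,1,0)$ is dense in $\R^3$.
\end{thm}

\begin{proof}
We use the model found in \cite{BU}. Put
\[
G(u,X,Y)=-2+2(u^2+1)(X^2+Y^2)-(u^2-1)^2(X^2-Y^2)^2-16u^2X^2Y^2,
\]
and on the open set $\{G>0\}\subset\R^3$ define
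\[
\pi(u,X,Y)=\tfrac12\big(1+4uXY,\ 1+(u^2-1)(X^2-Y^2),\ \sqrt G\big).
\]
The distances from this point to the four vertices are $|uX+Y|$, $|uX-Y|$, $|uY+X|$, $|uY-X|$. Hence $\pi(\Sigma)\subset\cF$, where $\Sigma$ is the set of points of $\Q^3$ at which $G$ is a non-zero square. We shall spread the points of $\Sigma$ along three families of curves of genus one, as Swinnerton-Dyer~\cite{SD} did with two families on a quartic surface.

The polynomial $G$ has degree four and non-zero discriminant in each variable. This follows from $G(u,1,0)=-u^4+4u^2-1$, from $G(2,X,0)=-9X^4+10X^2-2$, and from the symmetry in $X,Y$. Take $t\in\Sigma$, let its $i$-th coordinate vary, and keep the other two fixed. In general $V^2=G$ then defines a curve $E$ of genus one, with two rational points $t^+,t^-$ above $t$. On $E$ the class of $t^++t^-$ is constant, so the map $t^+\mapsto t^+-t^-$ to the Jacobian has finite fibres. By Mazur's theorem~\cite{Ma}, a rational torsion point on an elliptic curve over $\Q$ has order at most $12$. So there is a proper algebraic subset $Z\subset\R^3$ such that, for $t\in\Sigma\setminus Z$ and each $i$, the curve $E$ has genus one and $t^+-t^-$ has infinite order. The points $t^++2j(t^+-t^-)$, $j\in\Z$, are then dense in the component of $E(\R)$ containing $t^+$. This proves the following.
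\begin{itemize}
\item[($*$)] If $t\in\Sigma\setminus Z$, then $\Sigma$ is dense in every segment through $t$ which is parallel to a coordinate axis and lies in $\{G>0\}$.
\end{itemize}

Next we show that $\Sigma$ is Zariski dense. We have
\[
G(1,X,Y)=4(1-4Y^2)X^2+4Y^2-2.
\]
When $1-4Y^2$ is a non-zero rational square, the conic $V^2=G(1,X,Y)$ has infinitely many rational points. So $\Sigma$ is Zariski dense in the plane $u=1$. Now let $u$ be the varying coordinate, and regard $t^+-t^-$ as a section of the family of Jacobians over the irreducible surface $V^2=G(1,X,Y)$. It is non-zero where $V\neq0$. It vanishes at $X^2=1/2$, $Y=V=0$, where the fibre $V^2=(u^2-1)(5-u^2)/4$ is smooth. In characteristic zero a non-zero torsion section cannot vanish on a smooth fibre, so the section has infinite order. By Mazur's theorem it has infinite order at all rational points outside a curve. Thus $\Sigma$ has infinitely many points on each of a Zariski dense set of lines parallel to the $u$-axis, as required.

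Choose a point of $\Sigma\setminus Z$ with $X\neq0$, and a small open box around it which avoids $Z$ and on which $G>0$ and $X\neq0$. Three applications of ($*$) show that $\Sigma$ is dense in this box. On the box the numbers $uX\pm Y$, $uY\pm X$ have constant signs and determine $u,X,Y$. So $\pi$ is injective there, hence open, and $\cF$ is dense in some non-empty open subset of $\R^3$. The set $\cF$ is invariant under $x\mapsto1-x$ and $z\mapsto-z$. It is therefore dense in a non-empty open subset of
\[
\Omega=\{(x,y,z):\;x>\tfrac12,\ z>0\},
\]
and it suffices to prove that it is dense in all of $\Omega$.

For a point of $\Omega$, let $d_1,\ldots,d_4$ be its distances to the four vertices, in the order listed. Then $d_1^2-d_2^2=d_3^2-d_4^2=2x-1>0$. The map
\[
\sigma(x,y,z)=\Big(\frac{d_1+d_2}{d_3-d_4},\ \frac{d_3-d_4}2,\ \frac{d_1-d_2}2\Big)
\]
is continuous on $\Omega$ and satisfies $G\circ\sigma=4z^2$ and $\pi\circ\sigma=\mathrm{id}$. In particular $\sigma$ is injective, hence open. It sends $\cF\cap\Omega$ into $\Sigma$, and it sends $\Omega$ into a single connected component $C$ of $\{G>0\}$. So the interior $C_0$ of the closure of $\Sigma\cap C$ in $C$ is non-empty.

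Suppose that an open box $I_1\times I_2\times I_3\subset C$ meets $C_0$. Then $\Sigma\setminus Z$ is dense in a smaller box $J_1\times J_2\times J_3$. By ($*$), it is dense in $I_1\times J_2\times J_3$, then in $I_1\times I_2\times J_3$, and then in the whole box. Hence $C_0$ is closed in $C$, and so $C_0=C$. Applying $\pi$, we conclude that $\cF$ is dense in $\Omega$.
\end{proof}

\end{document}
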